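\documentclass[11pt,onecolumn]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathsf{E}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Crec}{C_{\mathrm{rec}}}
\newcommand{\Cmix}{C_{\mathrm{mix}}}
\newcommand{\dZ}{\dot Z}
\newcommand{\dK}{\dot K}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bJ}{\mathbf{J}}

\begin{document}

\title{Capacity of Relay Channels with Recoverable Relay Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cover and Kim showed that a relay with a noiseless link of rate $R_0$
attains the cut-set bound if its observation $Z$ is a function of the
channel input $X$ and the receiver output $Y$. We move this hypothesis
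from the channel to the code, and ask only that the relay's
\emph{message} be recoverable from $(X^n,Y^n)$ up to $o(n)$ bits. For
every finite channel with $p(z|x)>0$, however $Y$ and $Z$ are
correlated, the capacity of such codes is
\[
\max_{p(u,x)}\min\bigl\{I(X;Y)+R_0,\;
I(U;Z)+I(X;Y|U)+\min\{R_0,H(K|U,Y)\}\bigr\},
\]
where $K$ is the common part of $Z$ and $(X,Y)$ given $U$. The same
formula gives the Cover--Kim capacity when $Z=f(X,Y)$. For unrestricted
codes on these channels, it yields the exact range of $R_0$ in which
$C(R_0)=C(0)+R_0$. It also decides whether the cut-set bound is tight
whenever that bound is below $C(\infty)$. This last restriction is
necessary: we give a channel that attains the cut-set bound
$C(\infty)$ at a link rate where the mixed decode-and-compress bound of
Cover and El Gamal falls short.
\end{abstract}

\section{Introduction with a Binary Relay}
\label{sec:intro}

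Let the transmitter send three bits $X=(X_a,X_b,X_c)$, and let the
receiver and the relay observe
\begin{align*}
Y&=(X_a,\;X_b\oplus S_{X_a}),\\
Z&=(S_0,\;S_1,\;X_a\oplus N_a,\;X_c\oplus N_c).
\end{align*}
Here $S_0,S_1,N_a,N_c$ are independent bits, $S_0$ and $S_1$ are fair,
$H(N_a)=1/2$, and $H(N_c)=3/4$. The relay talks to the receiver over a
noiseless link of rate $R_0$. The capacity $C(R_0)$ runs from $C(0)=1$
to $C(\infty)=9/4$, and the cut-set bound is $\min\{1+R_0,9/4\}$. For
how long does $C(R_0)$ follow the line $1+R_0$?

Cover and Kim \cite{CK} answered this question for channels with
$Z=f(X,Y)$, where the relay need only hash what it sees. Our relay is
not of that kind. It sees both interfering bits, but it does not know
which one hit $X_b$, and a description of the other one is wasted.

The transmitter can use $X_c$ to pass $1/4$ bit per use through the
relay. This follows the line up to $R_0=1/4$. It does better to spend
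that $1/4$ bit on parity checks for the first $n/2$ values of $X_a$. The
relay then decodes those values and forwards the corresponding $n/2$
bits $S_{X_a}$. Each of them frees one bit $X_b$, so the line is followed
up to $R_0=1/2$.

Can any code go further? The strengthened cut-set bound of El Gamal,
Gohari, and Nair \cite[Proposition~1]{EGN} leaves this open, since it
agrees with $1+R_0$ up to $R_0=3/4$. We will show that
\begin{equation}\label{eq:example}
C(R_0)=1+R_0\quad\text{if and only if}\quad R_0\le 1/2 .
\end{equation}

The reason is general. A code on the line can waste none of the link, so
the relay's message must be almost a function of $(X^n,Y^n)$. We find
the capacity of all codes with this property.

\section{Main Result}
\label{sec:main}

Let $W(y,z|x)$ be a memoryless channel with finite alphabets. (The relay
output $Z$ is called $Y_1$ in \cite{CK}.) A $(2^{nR},n)$ code consists
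of codewords $X^n(M)$ for a uniform message $M$, a relay message
$J=j(Z^n)$ taking at most $2^{nR_0}$ values, and a decoder that
estimates $M$ from $(Y^n,J)$. The capacity $C(R_0)$ is the supremum of
the rates achievable with vanishing error probability. It satisfies the
cut-set bound
\[
C(R_0)\le\bar C(R_0):=\max_{p(x)}\min\{I(X;Y)+R_0,\;I(X;Y,Z)\},
\]
and $C(\infty)=\max_{p(x)}I(X;Y,Z)$. We call a sequence of codes
\emph{recoverable} if
\begin{equation}\label{eq:rec}
H(J|X^n,Y^n)=o(n),
\end{equation}
and we write $\Crec(R_0)$ for the capacity of such sequences.

For a nonempty set $A\subseteq\Xc$, let $\Gamma_A$ be the graph on $\Zc$
that joins $z$ and $z'$ when
\[
W(y,z|x)\,W(y,z'|x)>0\quad\text{for some $x\in A$ and some $y$}.
\]
Order $\Zc$, and let $k_A(z)$ be the least element of the component of
$z$ in $\Gamma_A$. Given $p(u,x)$, let $(U,X,Y,Z)\sim p(u,x)W(y,z|x)$,
let $A(u)$ be the support of $p(x|u)$, and put
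\[
K=k_{A(U)}(Z).
\]
Then $K$ is a function of $(U,Z)$ and also of $(U,X,Y)$. It is the
G\'acs--K\"orner common part \cite{GK} of $Z$ and $(X,Y)$ given $U$.
Define
\begin{align*}
F(R_0)&=\max_{p(u,x)}\min\bigl\{I(X;Y)+R_0,\;
I(U;Z)+I(X;Y|U)+\min\{R_0,H(K|U,Y)\}\bigr\},\\
R_0^*&=\max\bigl\{I(U;Z)-I(U;Y)+H(K|U,Y):\;
I(X;Y)=C(0),\ I(U;Z)\ge I(U;Y)\bigr\}.
\end{align*}

Both maxima are attained with $|\mathcal U|\le|\Xc|+2$. To see this,
allow $A(u)$ to be any set containing the support of $p(x|u)$. A larger
set only coarsens $K$, so the suprema are unchanged. The pairs
$(p(\cdot|u),A(u))$ now range over a compact space on which the
entropies given $U=u$ are continuous, and Carath\'eodory's theorem
applies.

Call the channel \emph{regular} if $W(z|x)>0$ for all $x$ and $z$, or if
$Z=f(X,Y)$. The first condition concerns only the relay's marginal. The
joint law $W(y,z|x)$ may have any pattern of zeros consistent with it.

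\begin{theorem}\label{thm:main}
Every channel has $\Crec(R_0)\ge F(R_0)$. Every regular channel has
\[
\Crec(R_0)=F(R_0)\quad\text{for all }R_0\ge0 .
\]
\end{theorem}

If $Z=f(X,Y)$, every code is recoverable and $K=Z$. A constant $U$ then
gives $F=\bar C$, and Theorem~\ref{thm:main} becomes the theorem of
Cover and Kim.

The next two results place no restriction on the code.

\begin{theorem}\label{thm:cut}
Let the channel be regular.
\begin{enumerate}
\item[(a)] $C(R_0)=C(0)+R_0$ if and only if $R_0\le R_0^*$.
\item[(b)] If $\bar C(R_0)<C(\infty)$, then $C(R_0)=\bar C(R_0)$ if and
only if $F(R_0)=\bar C(R_0)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:two}
There is a channel with $W(z|x)>0$ such that, for $0.8225<R_0<1$,
\[
C(R_0)=\bar C(R_0)=C(\infty)=\log 6,
\]
while both $F(R_0)$ and the lower bound of \cite[Theorem~7]{CEG} are
strictly smaller than $\log6$.
\end{theorem}

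The achievability in Theorem~\ref{thm:main} combines known schemes and
is given next. The main work is the converse, in
Sections~\ref{sec:common} and~\ref{sec:single}. Theorems~\ref{thm:cut}
and~\ref{thm:two} are proved in Sections~\ref{sec:cut}
and~\ref{sec:two}. Logarithms are to base 2, and $h$ is the binary
entropy function.

\section{Proof of Achievability (Decode, Hash, and Forward)}
\label{sec:ach}

We put the hashing of \cite{CK} on top of the partial decoding of
\cite{CEG}. Typicality is as in \cite{EGK}. Fix $p(u,x)$, write
$K=g(U,X,Y)$, and split the rate as $R=R_1+R_2$.

\emph{Codebook generation.} Draw $2^{nR_1}$ sequences $U^n(m_1)$
i.i.d.\ from $p(u)$. For each one, draw $2^{nR_2}$ sequences
$X^n(m_1,m_2)$ from $\prod_i p(x_i|U_i(m_1))$. Give every pair
$(m_1,k^n)$ an independent uniform hash value among $2^{nR_0}$.

\emph{Relaying.} The relay decodes $m_1$, computes $K^n$ from $U^n(m_1)$
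and $Z^n$, and sends the hash of $(m_1,K^n)$.

\emph{Decoding.} For each $(m_1,m_2)$, the receiver computes a candidate
for $K^n$ by applying $g$ to $(U^n(m_1),X^n(m_1,m_2),Y^n)$. It accepts
the message if these four sequences are jointly typical and the hash
matches.

\emph{Analysis of the probability of error.} The relay decodes, and the
true message is accepted, with high probability if $R_1<I(U;Z)$ or
$R_1=0$. A false message can be accepted in three ways.
\begin{enumerate}
\item[(a)] It has the wrong $m_1$. Its codeword is independent of $Y^n$
and its hash is independent of $J$, so $R<I(X;Y)+R_0$ suffices.
\item[(b)] It has the right $m_1$ and the wrong $K^n$. Its hash is again
independent of $J$, so $R_2<I(X;Y|U)+R_0$ suffices.
\item[(c)] It has the right $m_1$ and the right $K^n$. Its codeword is
then typical with the true $(U^n,Y^n,K^n)$, so
$R_2<I(X;Y,K|U)=I(X;Y|U)+H(K|U,Y)$ suffices.
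\end{enumerate}
Hence every $R<F(R_0)$ is achievable. With high probability $J$ equals a
fixed function of $(M,Y^n)$. Also $H(M|X^n)\le H(M|Y^n,J)=o(n)$.
Together with Fano's inequality, these two facts give \eqref{eq:rec}.
\qed

\section{Related Work}
\label{sec:related}

The cut-set bound is known to be tight for several classes of channels
with a noiseless link, including those of \cite{CK} and \cite{TU}. It is
not tight in general \cite{ARY}. Aguerri and G\"und\"uz \cite{AG} solved
a class in which decoding and compression must be combined. The general
capacity is open, and a recently proposed formula was refuted in
\cite{Shiu}. The least $R_0$ with $C(R_0)=C(\infty)$, asked for by Cover
\cite{Cover87}, has been found for broad classes with
$W(y,z|x)=W(y|x)W(z|x)$ \cite{WBO,Liu,EGN}. Our $R_0^*$ marks the other
end of the curve.

The closest earlier result is due to El Gamal, Gohari, and Nair
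\cite[Proposition~1]{EGN}:
\begin{equation}\label{eq:egn}
C(R_0)\le\max_{p(x)p(v|x,z)}\min\{I(X;Y,V)-I(V;X|Z),\;
I(X;Y)+R_0-I(V;Z|X,Y)\}.
\end{equation}
They observe that if $Y$ and $Z$ are conditionally independent given
$X$, then partial decoding is optimal whenever the cut $I(X;Y)+R_0$ is
attained. That observation needs no positivity. For correlated outputs,
however, \eqref{eq:egn} does not settle the question, because $V$ may
depend on $X$ and $Z$ in a way that no relay can realize. In the channel
of Section~\ref{sec:intro}, a uniform $X$ and $V=(X_a,X_c,S_{X_a})$ give
the value $\min\{7/4,1+R_0\}$.

On the side of achievability, \cite[Theorem~7]{CEG} states that a relay
channel $p(\tilde y,z|x,x_1)$ supports the rate
\[
\min\{I(U;Z|V,X_1)+I(X;\tilde Y,\hat Z|U,X_1),\;
I(X,X_1;\tilde Y)-I(\hat Z;Z|U,X,X_1,\tilde Y)\}
\]
for every $p(v)p(u|v)p(x|u)p(x_1|v)p(\hat z|u,x_1,z)$ with
$I(\hat Z;Z|U,X_1,\tilde Y)\le I(X_1;\tilde Y|V)$. In our model
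$\tilde Y=(Y,Y_2)$, where $X_1\to Y_2$ is a separate channel of capacity
$R_0$. Drop the constraint, absorb $X_1$ into $U$, and use
$I(X,X_1;\tilde Y)\le I(X;Y)+R_0$. This shows that the rate is at most
\begin{equation}\label{eq:mix}
\Cmix(R_0)=\max_{p(u,x)p(\hat z|u,z)}\min\{I(U;Z)+I(X;Y,\hat Z|U),\;
I(X;Y)+R_0-I(\hat Z;Z|U,X,Y)\}.
\end{equation}
The maximum is attained, since the support lemma \cite{EGK} allows
$|\hat{\Zc}|\le|\Zc|+1$ and $|\mathcal U|\le|\Xc|+1$. The choice
$\hat Z=K$ shows that $F\le\Cmix$.

Condition \eqref{eq:rec} resembles Steinberg's common reconstruction
constraint \cite{Steinberg}. The G\'acs--K\"orner theorem does not apply
to it, because $X^n$ is a codeword and need not be i.i.d. Our converse
borrows several ideas. Tracking the part of $J$ spent on noise goes back
to Zhang \cite{Zhang}; see also \cite{WOX}. The telescoping sum and its
auxiliary variables are as in \cite{EGK,EGN}. Lemma~\ref{lem:log} is a
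variance analogue of reverse hypercontractivity \cite{MOS}, which was
applied to relays in \cite{LO}. Perturbing the observations slightly and
choosing a good scale by pigeonhole is in the spirit of
\cite{Montanari}.

\section{Proof of the Converse (The Common Part)}
\label{sec:common}

When $Z=f(X,Y)$, the converse is the cut-set bound. So assume that
$\kappa:=\min_{x,z}W(z|x)>0$, and let $d=|\Zc|\ge2$. Fix any sequence of
codes satisfying \eqref{eq:rec}, with block lengths tending to infinity.
By Fano's inequality, it suffices to prove
\begin{equation}\label{eq:goal}
\limsup\frac1n I(X^n;Y^n,J)\le F(R_0).
\end{equation}
This section shows that $J$ depends on the channel noise only through
symbolwise common parts, defined by sets that the relay can decode.

\begin{proposition}\label{prop:sets}
There are sets $A_1,\dots,A_n\subseteq\Xc$, determined by $X^n$ and with
$X_i\in A_i$, such that $K_i=k_{A_i}(Z_i)$ satisfies
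\[
H(A^n|Z^n)=o(n),\qquad H(J|X^n,K^n)=o(n).
\]
\end{proposition}

\emph{Removing a little noise.} Fix $0<\delta\le\kappa/4$ and put
$\alpha=\delta/d$. A \emph{mask} is an i.i.d.\ sequence
$L=(L_1,\dots,L_n)$ with $\Pr\{L_i=*\}=1-\delta$ and
$\Pr\{L_i=z\}=\alpha$ for each $z\in\Zc$. Let $w\triangleleft L$ be the
sequence $w\in\Zc^n$ with $w_i$ overwritten by $L_i$ wherever
$L_i\ne*$. Masking is the memoryless channel
\[
N(z|w)=(1-\delta)1\{z=w\}+\alpha .
\]
The channel $W(z|x)$ is the cascade of
$\dot W(z|x)=(W(z|x)-\alpha)/(1-\delta)\ge\kappa/2$ and $N$. The channel
$\dot W$ factors in the same way. We may therefore generate the outputs
as
\[
X^n\longrightarrow\ddot Z^n\overset{N}{\longrightarrow}\dZ^n
\overset{N}{\longrightarrow}Z^n,
\]
and then draw each $Y_i$ from $W(y|X_i,Z_i)$. Put
\[
\omega(t)=h(\min\{t,1/2\})+t\log d,\qquad\epsilon=\omega(2\delta).
\]
The function $\omega$ is concave and increasing, and $\epsilon\to0$ as
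$\delta\to0$. By Fano's inequality, any one of $Z^n,\dZ^n,\ddot Z^n$ has
entropy at most $n\epsilon$ given any other. Terms $o(n)$ are taken with
$\delta$ fixed. The subscript $-i$ denotes all coordinates but the
$i$th, and $\|\cdot\|$ is total variation distance.

We need three lemmas.

\begin{lemma}\label{lem:tv}
Let $S$ and $\tilde S$ take values in $\Zc$, and let $P_s$ be the law of
$T$ given $S=s$.
\begin{enumerate}
\item[(a)] $I(S;T)\le d\log d\cdot\max_{s,s'}\|P_s-P_{s'}\|$.
\item[(b)] If $s$ and $s'$ each have probability at least $c$, then
$\|P_s-P_{s'}\|^2\le2I(S;T)/c$.
\item[(c)] If the laws of $(S,T)$ and $(\tilde S,\tilde T)$ are within
distance $t$, then $|H(S|T)-H(\tilde S|\tilde T)|\le\omega(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The measure $\min_sP_s$ has mass at least
$1-d\max\|P_s-P_{s'}\|$, and $T$ is a degraded version of $S$ erased
with probability equal to that mass. (b) Use Pinsker's inequality to
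compare $P_s$ and $P_{s'}$ with the law of $T$. (c) Couple the two pairs
optimally and condition on whether they agree.
\end{proof}

\begin{lemma}\label{lem:inf}
Let $S_1,\dots,S_n$ be conditionally independent given $\Omega$, and let
$T$ be a function of $(\Omega,S^n)$. Let $\bar S^n$ be $S^n$ with each
symbol erased independently with probability $\gamma>0$. Suppose each
$V_i$ can be generated from $(\Omega,S^{i-1},\bar S_{i+1}^n)$ and
independent randomness. Then
\[
\sum_i I(T,V_i;S_i|\Omega)\le H(T|\Omega)/\gamma .
\]
\end{lemma}

\begin{proof}
By data processing and conditional independence, the $i$th term is at
most $I(T;S_i|\Omega,S^{i-1},\bar S_{i+1}^n)$. On the other hand,
\[
H(T|\Omega)\ge I(T;S^n|\Omega,\bar S^n)
=\sum_iI(T;S_i|\Omega,S^{i-1},\bar S^n)
=\gamma\sum_iI(T;S_i|\Omega,S^{i-1},\bar S_{i+1}^n).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:log}
Let $0<\eta<1$, let $f:\Zc^n\to[\eta,1]$, and put
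$\Phi(w)=\E f(w\triangleleft L)$. If $S_1,\dots,S_n$ are independent,
then
\[
\operatorname{Var}\ln\Phi(S^n)\le\alpha^{-4}\ln(1/\eta).
\]
\end{lemma}

\begin{proof}
Fix $w$. Let $Q$ have density $f/\Phi(w)\le1/\eta$ with respect to
$\prod_lN(\cdot|w_l)$, and let $Q_l$ be its marginals. The reference
measure is a product, so, in nats,
$\sum_lD(Q_l\|N(\cdot|w_l))\le\ln(1/\eta)$.

Let $w'$ differ from $w$ only in position $l$. The ratio
$r_l=\Phi(w')/\Phi(w)$ is the $Q_l$-mean of
$N(\cdot|w'_l)/N(\cdot|w_l)$. This function takes values in
$[\alpha,1/\alpha]$ and has mean one under $N(\cdot|w_l)$. Hence
\[
|\ln r_l|\le|r_l-1|/\alpha\le\alpha^{-2}\|Q_l-N(\cdot|w_l)\| .
\]
Pinsker's inequality gives $\sum_l(\ln r_l)^2\le\alpha^{-4}\ln(1/\eta)$
for every choice of the replacement symbols. Now apply the Efron--Stein
inequality \cite[Theorem~3.1]{BLM}, which bounds the variance by half
the expected sum of squared changes under resampling of one coordinate.
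\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
Let $P_i(\cdot|z,w)$ be the law of the relay message when the relay's
$i$th symbol is $z$ and its other symbols are those of
$w\triangleleft L$. Define
\[
f_{i,x}(w)=\max\bigl\{\|P_i(\cdot|z,w)-P_i(\cdot|z',w)\|:\;
z,z'\text{ joined in }\Gamma_{\{x\}}\bigr\}.
\]
Neither quantity depends on $w_i$.

\emph{Step 1: $f_{i,x}$ is small at the true input.} Let $c$ be the
least positive entry of $W(y,z|x)$. Given $(X^n,Y_i,Z_i,\dZ_{-i})$, the
message $J$ has law $P_i(\cdot|Z_i,\dZ^n)$. Condition on
$(X^n,\dZ_{-i})$, take a pair $z,z'$ attaining $f_{i,X_i}$, and take a
$y$ that joins them. The event $Y_i=y$ has probability at least $c$, and
so do $Z_i=z$ and $Z_i=z'$ given that event. By Lemma~\ref{lem:tv}(b),
\[
\E f_{i,X_i}(\dZ^n)^2\le2c^{-2}I(J;Z_i|X^n,Y_i,\dZ_{-i})
\le2c^{-2}I(J,\dZ_{-i};Z_i|X^n,Y^n).
\]
The second inequality holds because $Y_{-i}$ is independent of $Z_i$
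given $(X^n,Y_i)$.

Given $(X^n,Y^n,Z^n)$, the symbols $\dZ_l$ are independent, with laws
\[
\dot W(w|X_l)N(Z_l|w)/W(Z_l|X_l)\ge\alpha\,\dot W(w|X_l).
\]
So $\dZ_l$ can be generated from $X_l$ and a copy of $Z_l$ that is
erased with probability $\alpha$. Lemma~\ref{lem:inf} with
$\Omega=(X^n,Y^n)$, together with \eqref{eq:rec}, gives
$\sum_i\E f_{i,X_i}(\dZ^n)^2=o(n)$. Therefore
\[
\eta:=\max\Bigl\{\frac1n,\;\frac1n\sum_i\E f_{i,X_i}(\dZ^n)\Bigr\}\to0 .
\]

\emph{Step 2: a threshold that ignores the noise.} Define
\[
\Phi_{i,x}=\E\bigl[\max\{f_{i,x}(\dZ^n),\eta\}\,\big|\,\ddot Z^n\bigr],
\qquad\xi_{i,x}=\frac{\ln\Phi_{i,x}}{\ln\eta},
\qquad\bar\xi_{i,x}=\E[\xi_{i,x}|X^n].
\]
The symbols of $\ddot Z^n$ are independent given $X^n$, so
Lemma~\ref{lem:log} yields
\[
\E(\xi_{i,x}-\bar\xi_{i,x})^2\le\alpha^{-4}/\ln(1/\eta)\to0 .
\]
A threshold $\tau$ drawn uniformly from $[1/3,2/3]$ separates
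$\xi_{i,x}$ from $\bar\xi_{i,x}$ with probability at most
$3\E|\xi_{i,x}-\bar\xi_{i,x}|$. We can therefore fix a $\tau$ in this
interval for which the expected number of separated pairs $(i,x)$ is
$o(n)$. Put
\[
\hat A_i=\{x:\xi_{i,x}>\tau\}=\{x:\Phi_{i,x}<\eta^\tau\},\qquad
A_i=\{X_i\}\cup\{x:\bar\xi_{i,x}>\tau\}.
\]
The first set is a function of $\ddot Z^n$, and the second is a function
of $X^n$. Since $\sum_i\E\Phi_{i,X_i}\le2n\eta$, Markov's inequality
gives $\sum_i\Pr\{X_i\notin\hat A_i\}\le2n\eta^{1/3}$. Thus
$\sum_i\Pr\{A_i\ne\hat A_i\}=o(n)$. By Fano's inequality,
\begin{equation}\label{eq:A}
H(A^n|Z^n)\le H(\ddot Z^n|Z^n)+H(A^n|\ddot Z^n)\le n\epsilon+o(n).
\end{equation}
Also $\E[f_{i,x}(\dZ^n)1\{x\in\hat A_i\}]\le\eta^{1/3}$ for every $x$,
and so
\begin{equation}\label{eq:fsmall}
\sum_i\E\max_{x\in A_i}f_{i,x}(\dZ^n)
\le\sum_i\Pr\{A_i\ne\hat A_i\}+n|\Xc|\eta^{1/3}=o(n).
\end{equation}

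\emph{Step 3: only the components matter.} Let $\dK_i=k_{A_i}(\dZ_i)$.
Given $(X^n,\dZ^n)$, the law of $J$ is
\[
(1-\delta)P_i(\cdot|\dZ_i,\dZ^n)+\alpha\sum_zP_i(\cdot|z,\dZ^n).
\]
Moving $\dZ_i$ within its component of $\Gamma_{A_i}$ takes fewer than
$d$ edges. It therefore changes this law by at most
$d\max_{x\in A_i}f_{i,x}(\dZ^n)$. The $\dZ_i$ are independent given
$(X^n,\dK^n)$, so Lemma~\ref{lem:tv}(a) and \eqref{eq:fsmall} give
\[
I(J;\dZ^n|X^n,\dK^n)\le\sum_iI(J;\dZ_i|X^n,\dK_i,\dZ_{-i})=o(n).
\]
It follows that
\begin{equation}\label{eq:J}
H(J|X^n,K^n)\le H(\dK^n|K^n)+I(J;\dZ^n|X^n,\dK^n)+H(J|\dZ^n)
\le2n\epsilon+o(n).
\end{equation}
The left sides of \eqref{eq:A} and \eqref{eq:J} involve $\delta$ only
through the choice of $A^n$. Letting $\delta$ decrease to zero slowly
enough with $n$ completes the proof.
\end{proof}

\section{Proof of the Converse (A Single Letter)}
\label{sec:single}

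One obstacle remains. The part of the codeword that the relay decodes
might depend on $K^n$, whereas the variable $U$ in $F$ must be
independent of $(Y,Z)$ given $X$. We remove the dependence by running
the relay on many masked copies of its input. The copies in which
position $i$ is overwritten do not depend on the channel output at time
$i$, and they will supply $U$.

Take $A^n$ from Proposition~\ref{prop:sets}. Fix $\delta$ anew, and
define $\alpha,\epsilon,\dZ^n$ and $\dK_i=k_{A_i}(\dZ_i)$ as before.
Write $Z^n=\dZ^n\triangleleft L^{(0)}$. Let $L^{(1)},L^{(2)},\dots$ be
further masks, independent of each other and of everything else. Put
\begin{gather*}
J^{(r)}=j(\dZ^n\triangleleft L^{(r)}),\qquad
\bL_m=(L^{(1)},\dots,L^{(m)}),\qquad\bJ_m=(J^{(1)},\dots,J^{(m)}),\\
G_m=(A^n,\dK^n,\bL_m,\bJ_m).
\end{gather*}
For fixed $m\ge1/\delta$ we have
\begin{align}
H(\bJ_m|X^n,\dK^n,\bL_m)&\le mH(J|X^n,K^n)=o(n),\label{eq:g1}\\
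H(J|G_m)&\le H(L^{(0)})+\frac{n\log d}{m+1}\le2n\epsilon,\label{eq:g2}\\
H(G_m|\dZ^n,\bL_m)&=H(A^n|\dZ^n)\le n\epsilon+o(n).\label{eq:g3}
\end{align}
The first line holds because the pairs $(L^{(r)},J^{(r)})$, $r\ge0$, are
i.i.d.\ given $(X^n,\dZ^n)$, and $K^n$ is a function of
$(A^n,\dK^n,L^{(0)})$. For the second, note that
$J^{(0)},\dots,J^{(m)}$ have joint entropy at most $n\log d$ given the
masks. By exchangeability and the chain rule, $J=J^{(0)}$ has at most a
fraction $1/(m+1)$ of this entropy given the masks and $\bJ_m$. The
third line follows from Proposition~\ref{prop:sets}.

\emph{Telescoping.} Let $V_i=(\dZ^{i-1},Y_{i+1}^n)$. Let $G$ be either
$G_m$ or $A^n$, and let $\bL$ denote the masks it contains, if any. They
are independent of $(X^n,Y^n,\dZ^n)$, so
\[
I(X^n;G|Y^n)\le H(G|Y^n,\bL)=I(G;\dZ^n)-I(G;Y^n)+H(G|\dZ^n,\bL).
\]
Summing $H(\dZ^{i-1},Y_i^n|G)-H(\dZ^i,Y_{i+1}^n|G)$ over $i$ gives
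\[
H(Y^n|G)-H(\dZ^n|G)=\sum_i\bigl[H(Y_i|G,V_i)-H(\dZ_i|G,V_i)\bigr].
\]
Add $I(X^n;Y^n)$ to the first display, and use the second together with
\eqref{eq:g3} and $H(\dZ^n)\le\sum_iH(\dZ_i)$. We obtain
\begin{equation}\label{eq:tele}
I(X^n;Y^n,G)\le\sum_i\bigl[I(G,V_i;\dZ_i)+H(Y_i|G,V_i)-H(Y_i|X_i)\bigr]
+n\epsilon+o(n).
\end{equation}

\emph{The auxiliary variable.} Define
\[
T_i^m=(G_m,V_i),\qquad
U_i^m=\bigl(A^n,\;\dK_{-i},\;V_i,\;\bL_m,\;
(J^{(r)}:r\le m,\ L_i^{(r)}\ne*)\bigr).
\]
The variable $U_i^m$ is a function of $X^n$, of $\bL_m$, and of channel
outputs at times other than $i$. Hence $U_i^m\to X_i\to(Y_i,Z_i,\dZ_i)$
is a Markov chain. The pair $(U_i^m,\dK_i)$ is a function of $T_i^m$.
The next lemma gives a comparison in the opposite direction, at the cost
of more masks.

\begin{lemma}\label{lem:sandwich}
For each $m\ge1/\delta$ there is an $m'>m$, depending only on
$m,\delta,d$, such that
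\[
\sum_iH(\dZ_i|U_i^{m'},\dK_i)\le\sum_iH(\dZ_i|T_i^m)+n\epsilon+o(n).
\]
\end{lemma}

\begin{proof}
Let $\tilde T_i^m$ be $T_i^m$ recomputed after the symbol $\dZ_i$ is
replaced by $\dK_i$, the least element of its component. Only $\bJ_m$
can change. We show that the replacement is almost invisible, and then
that $\tilde T_i^m$ can be simulated.

Let $t_i$ be the distance between the laws of $(\dZ_i,T_i^m)$ and
$(\dZ_i,\tilde T_i^m)$. Given $X^n$, the variable $T_i^m$ is a function
of $\dZ_i$ and of variables independent of $\dZ_i$. So the law of
$\tilde T_i^m$ given $(X^n,\dZ_i=z)$ is the law of $T_i^m$ given
$(X^n,\dZ_i=k_{A_i}(z))$. Given $(X^n,\dK_i)$, each element of the
component has probability at least $\kappa/2$. By
Lemma~\ref{lem:tv}(b), with $\Omega=(X^n,\dK^n,\bL_m)$,
\[
t_i^2\le\frac4\kappa I(T_i^m;\dZ_i|X^n,\dK_i)
=\frac4\kappa I(\bJ_m,V_i;\dZ_i|\Omega).
\]
Each $Y_l$ can be generated from $X_l$ and a copy of $\dZ_l$ erased with
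probability $\delta$. Lemma~\ref{lem:inf} and \eqref{eq:g1} therefore
give $\sum_it_i^2=o(n)$, and hence $\sum_it_i=o(n)$.

Now choose a multiple $m'$ of $m$ with $m(1-\alpha)^{m'/m}\le\delta$,
and divide the $m'$ masks into $m$ equal groups. Draw fresh independent
mask symbols $\ell_1,\dots,\ell_m$. Put $\zeta_r=\dK_i$ if $\ell_r=*$,
and $\zeta_r=\ell_r$ otherwise. In group $r$, select the first mask
whose $i$th symbol is $\zeta_r$. Its relay message is part of
$U_i^{m'}$. Change the $i$th symbol of the selected mask to $\ell_r$.
The message is exactly the one that this modified mask produces after
$\dZ_i$ has been replaced by $\dK_i$.

All $m$ selections succeed with probability at least $1-\delta$, and
this probability does not depend on the $\ell_r$ or on the channel
variables. The selection looks only at $i$th symbols. So, given success,
the modified masks are again i.i.d.\ masks, independent of the channel
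variables. We have thus generated from $(U_i^{m'},\dK_i)$ a variable
whose joint law with $\dZ_i$ is within $\delta$ of that of
$(\dZ_i,\tilde T_i^m)$. By data processing and Lemma~\ref{lem:tv}(c),
\[
H(\dZ_i|U_i^{m'},\dK_i)\le H(\dZ_i|T_i^m)+\omega(\delta+t_i).
\]
Sum over $i$ and use the concavity of $\omega$.
\end{proof}

\emph{Choosing the number of masks.} Let $m_0=\lceil1/\delta\rceil$, and
let $m_{s+1}=m_s'$ for $0\le s<m_0$. The average
$n^{-1}\sum_iH(\dZ_i|T_i^{m_s})$ lies in $[0,\log d]$ and is
nonincreasing in $s$. At some step $s$ it drops by at most
$\delta\log d\le\epsilon$. Take $m=m_{s+1}$, which is bounded
independently of $n$, and write $U_i=U_i^m$. By
Lemma~\ref{lem:sandwich},
\[
\sum_iH(\dZ_i|T_i^m)\ge\sum_iH(\dZ_i|U_i,\dK_i)-2n\epsilon-o(n).
\]
Also $H(Y_i|T_i^m)\le H(Y_i|U_i,\dK_i)$. Insert these two bounds in
\eqref{eq:tele} and use \eqref{eq:g2}:
\begin{align*}
I(X^n;Y^n,J)
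&\le\sum_i\bigl[I(U_i,\dK_i;\dZ_i)+H(Y_i|U_i,\dK_i)-H(Y_i|X_i)\bigr]
+5n\epsilon+o(n)\\
&=\sum_i\bigl[I(U_i;\dZ_i)+I(X_i;Y_i|U_i)+H(\dK_i|U_i,Y_i)\bigr]
+5n\epsilon+o(n).
\end{align*}
By Lemma~\ref{lem:tv}(c), replacing $(\dZ_i,\dK_i)$ by $(Z_i,K_i)$ costs
at most $3\epsilon$ per term.

Next let $U_i^0=(A^n,V_i)$. Apply \eqref{eq:tele} with $G=A^n$, and use
$I(X^n;Y^n,J)\le I(X^n;Y^n,A^n)+nR_0$. After the same replacement,
\[
I(X^n;Y^n,J)\le\sum_i\bigl[I(U_i^0;Z_i)+I(X_i;Y_i|U_i^0)\bigr]
+nR_0+3n\epsilon+o(n).
\]

\emph{Conclusion.} Let $Q$ be an independent uniform time index. Put
$U=(Q,U_Q)$, $U^0=(Q,U_Q^0)$, and $(X,Y,Z,K)=(X_Q,Y_Q,Z_Q,K_Q)$. With
$e=8\epsilon+o(1)$, the quantity $\rho=n^{-1}I(X^n;Y^n,J)$ satisfies
\begin{align}
\rho&\le I(X;Y)+R_0,\notag\\
\rho&\le I(U;Z)+I(X;Y|U)+H(K|U,Y)+e,\label{eq:c1}\\
\rho&\le I(U^0;Z)+I(X;Y|U^0)+R_0+e.\label{eq:c2}
\end{align}
The variable $U^0$ is a function of $U$. It determines the set $A_Q$,
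which contains $X$, and $K=k_{A_Q}(Z)$. So both $U$ and $U^0$, with this
$K$, are admissible in the enlarged form of $F$ described in
Section~\ref{sec:main}.

If $H(K|U,Y)\le R_0$, then \eqref{eq:c1} shows, using $U$, that
$\rho\le F(R_0)+e$. Otherwise $H(K|U^0,Y)\ge H(K|U,Y)>R_0$, and
\eqref{eq:c2} shows the same using $U^0$. Let $n\to\infty$ and then
$\delta\to0$. This proves \eqref{eq:goal} and Theorem~\ref{thm:main}.
\qed

\section{Tightness of the Cut-Set Bound}
\label{sec:cut}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Take codes with vanishing error probability whose rates tend to
$C(R_0)$. Pass to a subsequence along which the time-averaged input
distribution tends to some $p$, and $n^{-1}H(J|X^n,Y^n)$ tends to some
$\gamma$. We have
\[
I(X^n;Y^n,J)=I(X^n;Y^n)+H(J|Y^n)-H(J|X^n,Y^n)
\]
and $I(X^n;Y^n,J)\le I(X^n;Y^n,Z^n)$. By Fano's inequality,
\begin{equation}\label{eq:waste}
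C(R_0)\le\min\{I_p(X;Y)+R_0-\gamma,\;I_p(X;Y,Z)\}.
\end{equation}
If $\gamma=0$, the codes are recoverable, and Theorem~\ref{thm:main}
gives $C(R_0)=F(R_0)$.

(a) If $C(R_0)=C(0)+R_0$, then \eqref{eq:waste} forces $\gamma=0$. Since
$F(R_0)\le C(R_0)\le C(0)+R_0$ always holds, $C(R_0)=C(0)+R_0$ is
equivalent to $F(R_0)=C(0)+R_0$. Write $\Delta=I(U;Z)-I(U;Y)$, so that
$I(U;Z)+I(X;Y|U)=I(X;Y)+\Delta$. Then $F(R_0)=C(0)+R_0$ exactly when
some $p(u,x)$ has
\[
I(X;Y)=C(0),\qquad\Delta\ge0,\qquad\Delta+H(K|U,Y)\ge R_0 .
\]
This is the condition $R_0\le R_0^*$.

(b) Suppose that $C(R_0)=\bar C(R_0)<C(\infty)$ and $\gamma>0$. Move $p$
slightly toward a maximizer of $I(X;Y,Z)$. By \eqref{eq:waste} and
concavity, $I(X;Y,Z)$ becomes larger than $\bar C(R_0)$. By continuity,
$I(X;Y)+R_0$ remains larger than $\bar C(R_0)$. This contradicts the
definition of $\bar C$. Hence $\gamma=0$ and $F(R_0)=\bar C(R_0)$. The
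other direction follows from $F\le C\le\bar C$.
\end{proof}

We can now prove \eqref{eq:example}. The channel of
Section~\ref{sec:intro} has $W(z|x)>0$. An input achieves $C(0)$ exactly
when $X_a$ is uniform, and $I(U;Y)=I(U;X_a)$. If the value of $U$
determines $X_a$, then $K$ is equivalent to $S_{X_a}$. If it does not,
the graph is connected and $K$ is constant. Let $\beta$ be the
probability of the first case. Then $H(K|U,Y)\le\beta$, and
\[
\Delta\le\tfrac14+I(U;X_a\oplus N_a)-I(U;X_a)
=\tfrac14+H(X_a|U)-H(X_a\oplus N_a|U)\le\tfrac14-\tfrac\beta2 .
\]
So $\Delta\ge0$ requires $\beta\le1/2$, and
$R_0^*\le1/4+\beta/2\le1/2$. Equality holds when $X$ is uniform and $U$
consists of $X_c$ and a copy of $X_a$ erased with probability $1/2$.

\section{Discussion: One Letter vs.\ Two}
\label{sec:two}

Once the cut-set bound reaches $C(\infty)$, the relay can afford to
waste part of its link, and the argument above no longer applies. One
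might expect Theorem~\ref{thm:cut}(b) to survive with the full
Cover--El Gamal bound in place of $F$. It does not, because coding over
pairs of symbols can do better. (Marton's bound for the broadcast
channel was recently shown to fail on two letters as well \cite{HLL}.)

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Consider three distributions, with $\delta_t$ the unit mass at $t$:
\[
\mu_0=\tfrac12\delta_{0.15}+\tfrac12\delta_{0.35},\qquad
\mu_1=\tfrac45\delta_{0.20}+\tfrac15\delta_{0.45},\qquad
\mu_2=\tfrac45\delta_{0.30}+\tfrac15\delta_{0.05}.
\]
Their supports are disjoint subsets of $(0,1/2)$, and each has mean
$1/4$ and variance $1/100$. The input is $X=(\theta,X_a,X_b,X_c)$. Here
$X_b$ and $X_c$ are bits, $X_a\in\{0,1,2\}$, and $\theta$ lies in the
support of some $\mu_s$ with $s\ne X_a$. The outputs are
\[
Y=(X_a,\;X_b\oplus N'),\qquad Z=X_c\oplus N .
\]
Given $X$, the noises $N\sim\mathrm{Bern}(\theta)$ and
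$N'\sim\mathrm{Bern}(\theta')$ are independent, with
$h(\theta')=1-h(\theta)$. Thus $H(Y,Z|X)=1$, and $I(X;Y,Z)\le\log6$ with
equality exactly when $(Y,Z)$ is uniform.

\emph{Two letters suffice.} Group the channel uses in pairs. Draw the
two values of $X_a$ and the two values of $X_b$ independently and
uniformly. Pick an $s$ different from both values of $X_a$, draw
$\theta\sim\mu_s$, and use this $\theta$ in both positions. The law of
the noise pair $(N_1,N_2)$ depends only on the first two moments of
$\mu_s$. So the noise pair is independent of the two outputs $Y$, which
are uniform on 36 values.

Encode one message with a random codebook for $(\theta,X_a,X_b)$,
i.i.d.\ over pairs with this law. Encode a second message with a uniform
random codebook for $X_c$, at a rate approaching $2-H(N_1,N_2)$ per
pair. The relay decodes the second message and so learns the noise. It
forwards that message and a lossless description of the integer sums
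$\Sigma=N_1+N_2$. The cost per pair is
\[
2-H(N_1,N_2)+H(\Sigma)=2-\Pr\{N_1\ne N_2\}
=2-2\E[\theta(1-\theta)]=1.645 .
\]
The receiver decodes the first message from $Y$ and $\Sigma$. Since
$\Sigma$ is a sufficient statistic of $(N_1,N_2)$ for $\theta$, the
achievable rate per pair is
\[
\log36-2\E h(\theta')+I(\theta;N_1,N_2)=\log36-2+H(N_1,N_2).
\]
The two rates add up to $\log36$. Hence $C(R_0)=\log6$ for
$R_0>0.8225$.

\emph{One letter does not.} Suppose that a distribution in
\eqref{eq:mix} makes both terms at least $\log6$. The first term equals
\[
I(X;Y,Z)-I(U;Y|Z)-I(X;Z|U,\hat Z,Y).
\]
So $(Y,Z)$ is uniform and both subtracted terms vanish. In particular,
given any $U=u$, the output $Y$ is uniform and independent of $Z$.

Suppose that some $u$ of positive probability and some $\hat z$ have
$p(\hat z|u,z)>0$ for both values of $z$. Let
$\lambda=p(\hat z|u,1)/p(\hat z|u,0)$. Given $(u,\hat z,x,y)$, the odds
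of $Z=1$ are $\lambda W(1|x)/W(0|x)$. Given only $(u,\hat z,y)$, they are
$\lambda\Pr\{Z=1|u\}/\Pr\{Z=0|u\}$. The two must agree, because
$I(X;Z|U,\hat Z,Y)=0$. Hence $W(1|x)$ is constant on the support of
$p(x|u)$. But $W(1|x)\in\{\theta,1-\theta\}$ determines $\theta$, and
$\theta$ excludes one value of $X_a$. This contradicts the uniformity of
$Y$ given $u$.

Therefore $Z$ is a function of $(U,\hat Z)$. The second term of
\eqref{eq:mix} is then
\[
I(X;Y)+R_0-H(Z|X,Y)=I(X;Y,Z)-H(Z|Y)+R_0=\log6-1+R_0,
\]
which forces $R_0\ge1$. The maximum in \eqref{eq:mix} is attained, so
$\Cmix(R_0)<\log6$ for all $R_0<1$.
\end{proof}

\section{The Ahlswede--Han Channel}

Let the relay observe an i.i.d.\ channel state $Z=S$ that is independent
of the input. Ahlswede and Han \cite{AH} conjectured a capacity formula
for this model. It holds when $S=f(X,Y)$ \cite{CK} and fails in general
\cite{EGN2}. After states of probability zero are discarded, every such
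channel is regular, so our results need no further hypothesis.

\begin{corollary}
For every finite state-dependent channel $p(s)p(y|x,s)$,
\[
\Crec(R_0)=\max_{p(u,x)}\bigl[I(X;Y|U)+\min\{R_0,H(K|U,Y)\}\bigr].
\]
Moreover, $C(R_0)=C(0)+R_0$ if and only if $R_0\le H(k_A(S)|Y)$ for some
input distribution that achieves $C(0)$, where $A$ is its support.
\end{corollary}

\begin{proof}
Here $I(U;Z)=0$, and $I(X;Y|U)\le I(X;Y)$ makes the first term of $F$
redundant. In the definition of $R_0^*$, the constraints become
$I(U;Y)=0$ and $I(X;Y|U)=C(0)$. So every $p(x|u)$ achieves $C(0)$. The
objective is an average over $u$, and it is enough to keep the best $u$.
\end{proof}

\section{Concluding Remarks}

When all of the relay's transition probabilities are positive, a relay
that wastes none of its link gains nothing beyond decoding part of the
message and hashing the resulting common part. This determines when its
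bits are worth their full value, and when the cut-set bound is tight
below $C(\infty)$. We have not determined $C(R_0)$ where that bound is
loose. We also do not know whether Theorem~\ref{thm:main} holds for
channels that are not regular, since the masks require positivity.
Theorem~\ref{thm:two} shows that a solution of Cover's problem for all
channels will need more than the Cover--El Gamal bound on a single
letter.

\end{document}
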